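\documentclass{article}
\usepackage[top=2.5cm, bottom=2.5cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newcommand{\inner}[1]{\left\langle #1 \right\rangle}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\Rnp}{\mathbb{R}^{n\times p}}
\newcommand{\St}{\mathcal{S}_{n,p}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ff}{_{\mathrm{F}}}
\newcommand{\fs}{^2_{\mathrm{F}}}
\newcommand{\tp}{^\top}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\newtheorem{assumpt}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\title{Sharp Thresholds and Exactness in the Whole Space\\ for a Smooth Penalty Function over the Stiefel Manifold}
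\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The penalty model ExPen of Xiao and Liu turns optimization over the Stiefel manifold into a smooth unconstrained problem. For a large penalty parameter $\beta$, the two problems are known to have the same second-order stationary points in the region $\norm{X}_2\le 13/12$. The known extension to the whole space applies to no nonconstant polynomial objective. We prove the equivalence in the whole space, for all large $\beta$ and with no growth condition, for every objective with locally Lipschitz gradient that is definable in an o-minimal structure. This includes all polynomials. Without definability the statement fails, even for analytic objectives with bounded Hessian. We also find the optimal threshold. Let $M$ and $L$ bound the gradient and the curvature of the objective on the unit spectral ball. Then the threshold in the region $\norm{X}_2\le2$ is $\max\{\frac94L,\frac{\sqrt3}{2}M\}$ for rectangular matrices and $\max\{\frac94L,\frac32M\}$ for square ones, and the radius $2$ is maximal. For convex objectives and for quadratic objectives, the same threshold is valid in the whole space.
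\end{abstract}

\section{Introduction}
We study the problem
\begin{equation}\label{OCP}\tag{OCP}
\min_{X\in\Rnp}\ f(X)\qquad\text{s.t.}\quad X\tp X=I_p,
\end{equation}
where $n\ge p\ge1$. Its feasible set is the Stiefel manifold $\St$. The following assumption is always in force.

\begin{assumpt}[Blanket assumption]\label{A_blanket}
The function $f:\Rnp\to\mathbb{R}$ is differentiable, and $\nabla f$ is locally Lipschitz continuous.
\end{assumpt}

For a penalty parameter $\beta>0$, Xiao and Liu \cite{XL} proposed to replace \ref{OCP} by
\begin{equation}\label{Pen}\tag{ExPen}
\min_{X\in\Rnp}\ h(X):=f(\A(X))+\beta q(X),
\end{equation}
where
\[
\A(X):=X\left(\tfrac32I_p-\tfrac12X\tp X\right),\qquad q(X):=\tfrac14\norm{X\tp X-I_p}\fs .
\]

\subsection{Motivation}
Smooth exact penalty functions of Fletcher's type \cite{Fletcher,PenC,GEB} contain $\nabla f$, so their gradients require second derivatives of $f$. The gradient of $h$ requires only $\nabla f$ and matrix products. Any unconstrained solver can therefore be applied to \ref{Pen}, and one needs to know whether the points it finds solve \ref{OCP}.

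The main theorem of \cite{XL} answers this in the region $\Omega=\{X:\norm{X}_2\le\frac{13}{12}\}$. Let $M_1$ be the supremum of $\norm{\nabla f(\A(X))}\ff$ over $\Omega$, and let $M_2$ be the Lipschitz constant of $\nabla(f\circ\A)$ on $\Omega$. If $f$ is twice differentiable and
\[
\beta\ge\bar\beta:=\max\{12M_1,6M_2\},
\]
then the second-order stationary points (SOSPs) of \ref{Pen} in $\Omega$ are those of \ref{OCP} \cite[Theorem 3.7]{XL}. The versions for the whole space \cite[Corollary 3.8, Theorem 3.14]{XL} need $f$ and $\nabla(f\circ\A)$ to be globally Lipschitz continuous. If $f$ is a polynomial of degree $d\ge1$, then $f\circ\A$ has degree $3d$, and the second requirement fails. In particular, those versions cover neither of the test problems in \cite{XL}.

Later works have widened the class of problems. Xiao, Liu and Toh \cite{XLT} treat general equality constraints, Hu, Xiao, Liu and Toh \cite{HXLT} treat nonsmooth objectives, and Zhang, Liu, Xiao and Tang \cite{ZLXT} treat general orthogonality constraints. Their equivalence theorems for stationary points hold near the feasible set. Jiang, Liu and Xiao \cite{JLX} extend \ref{Pen} to generalized Stiefel manifolds. For $\St$, their theorem holds in Frobenius unit balls around feasible points, with a threshold of at least $4(1+\sqrt p)^2$ times a local Lipschitz constant of $\nabla(f\circ\A)$.

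Results on all stationary points in the whole space are known for quadratic penalties of eigenvalue problems \cite{WYLZ,WXL}. The general theory of global exactness \cite{Dolgopolik,JPT} concerns global minimizers and optimal values. It does not answer the present question, since $h$ can be unbounded below, as it is for $f(X)=-\norm{X}\fs$.

Two questions thus remain. How large must $\beta$ be? Can \ref{Pen} have spurious solutions far from the manifold, however large $\beta$ is?

\subsection{Contributions}
We answer both questions, without modifying \ref{Pen}.

\paragraph{The optimal threshold}
Let $M_f$ and $L_f$ be the bounds on the gradient and the curvature of $f$ on the unit spectral ball that are defined in Section \ref{Sec_assumptions}, and put
\begin{equation}\label{Eq_betaf}
\beta_f:=\begin{cases}
\max\{\frac94L_f,\ \frac{\sqrt3}{2}M_f\},& n>p,\\[2pt]
\max\{\frac94L_f,\ \frac32M_f\},& n=p.
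\end{cases}
\end{equation}
For $\beta>\beta_f$, the two problems have the same SOSPs and the same local minimizers in $\{\norm{X}_2\le2\}$. If $n>p$, then $\beta>\frac94L_f$ alone suffices in $\{\norm{X}_2<\sqrt3\}\supset\Omega$, whatever the size of the gradient. For all $n$, $p$ and all radii we obtain a necessary and sufficient condition on $\beta$ (Theorems \ref{T_ball} and \ref{T_sharp}).

\paragraph{Exactness in the whole space}
If $f$ is convex or quadratic, then $\beta>\beta_f$ gives the equivalence in all of $\Rnp$ (Theorem \ref{T_structured}). If $f$ is definable in an o-minimal structure, for example a polynomial, then the equivalence holds in $\Rnp$ for all large $\beta$ (Theorem \ref{T_definable}). No growth condition or lower bound on $f$ is needed. The statement is false for general analytic $f$ (Proposition \ref{P_analytic}). For polynomials of degree at least three, the threshold cannot be bounded by the magnitude of the coefficients. For integer coefficients its worst case is doubly exponential in the dimension (Proposition \ref{P_poly}).

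\subsection{Notations}
We write $\inner{X,Y}=\tr(X\tp Y)$, and $\norm{\cdot}_2$, $\norm{\cdot}\ff$ for the spectral and Frobenius norms. Let $\B_R:=\{X\in\Rnp:\norm{X}_2\le R\}$, and let $E\in\St$ consist of the first $p$ columns of $I_n$. A singular value decomposition (SVD) is written $X=\sum_{i=1}^p\sigma_iu_iv_i\tp$. Given an SVD, we put
\[
\gamma_i:=u_i\tp\nabla f(\A(X))\,v_i .
\]
Statements about $\sigma_i$ and $\gamma_i$ hold for every choice of the SVD. Recall that $\sum_iu_iv_i\tp$ is a nearest point of $\St$ to $X$ in the Frobenius norm. For $X\in\St$, we let $\lambda(X)$ be the largest eigenvalue of the symmetric part of $X\tp\nabla f(X)$.

\subsection{Organization}
Section 2 collects definitions and two elementary lemmas. Section 3 proves the relationships between \ref{OCP} and \ref{Pen}, first in balls and then in the whole space, together with their sharpness. Section 4 applies them to two test problems and to gradient descent, and Section 5 concludes.

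\section{Preliminaries}
\subsection{Definitions}
We use a definition of second-order stationarity that makes sense under Assumption \ref{A_blanket} alone.

\begin{defin}\label{D_SOSP}
Let $\mathcal{C}$ be $\Rnp$ or $\St$. A point $X\in\mathcal{C}$ is an SOSP of a $C^1$ function $F$ on $\mathcal{C}$ if for every $\varepsilon>0$ there is $\delta>0$ such that
\[
F(X')\ge F(X)-\varepsilon\norm{X'-X}\fs\qquad\text{for all }X'\in\mathcal{C}\text{ with }\norm{X'-X}\ff\le\delta .
\]
The SOSPs of \ref{OCP} are those of $f$ on $\St$. The SOSPs of \ref{Pen} are those of $h$ on $\Rnp$.
\end{defin}

Every local minimizer is an SOSP. Every SOSP is a first-order stationary point (FOSP), that is, the Euclidean or Riemannian gradient vanishes there. If $F$ is twice differentiable, Taylor's formula shows that the SOSPs are the FOSPs with positive semidefinite Euclidean or Riemannian Hessian. This is the definition in \cite{XL}. We often use that, if $X$ is an SOSP and $X_t\in\mathcal{C}$ satisfies $\norm{X_t-X}\ff=O(|t|)$, then
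\begin{equation}\label{Eq_test}
\liminf_{t\to0}\ \frac{F(X_t)-F(X)}{t^2}\ge0 .
\end{equation}

\begin{defin}
Let $\St\subset\mathcal{U}\subset\Rnp$. We say that \ref{Pen} is exact in $\mathcal{U}$ if its SOSPs that lie in $\mathcal{U}$ are precisely the SOSPs of \ref{OCP}.
\end{defin}

\subsection{Assumptions}\label{Sec_assumptions}
Our thresholds involve two constants, both finite by Assumption \ref{A_blanket}.
\begin{itemize}
\item $M_f:=\max_{Y\in\B_1}\norm{\nabla f(Y)}_2$.
\item $L_f$ is the least $L\ge0$ such that
\begin{equation}\label{Eq_L}
f(Y')\le f(Y)+\inner{\nabla f(Y),Y'-Y}+\tfrac L2\norm{Y'-Y}\fs
\end{equation}
for all $Y,Y'\in\B_1$ with $\mathrm{rank}(Y'-Y)\le1$.
\end{itemize}
Thus $L_f$ is at most the Lipschitz constant of $\nabla f$ on $\B_1$, and $L_f=0$ if $f$ is concave. The next assumption is used only where it is named.

\begin{assumpt}[Definability]\label{A_def}
The function $f$ is definable in an o-minimal structure on the real field.
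\end{assumpt}

It holds for semialgebraic functions, and for all functions obtained from them and from $\exp$ and $\log$ by composition \cite{Wilkie}. We need three standard facts \cite{vdD}.
\begin{itemize}
\item[(O1)] A set described by a first-order formula in definable sets and functions is definable.
\item[(O2)] A definable family $(S_t)_{t>0}$ of nonempty sets has a definable selection $t\mapsto s(t)\in S_t$.
\item[(O3)] A definable function $(0,\infty)\to\mathbb{R}$ is $C^1$ on some interval $(t_1,\infty)$ on which its derivative is everywhere positive, everywhere negative, or identically zero.
\end{itemize}

The analysis reduces to the scalar functions
\[
a(t):=\tfrac12(3t-t^3),\qquad \varphi_s(t):=\tfrac23\beta s\,a(t)+\tfrac\beta4(t^2-1)^2 .
\]
Direct computation gives
\begin{gather}
1-a(t)=\tfrac12(t-1)^2(t+2),\qquad 1+a(t)=\tfrac12(t+1)^2(2-t),\label{Eq_a}\\
\varphi_s'(t)=\beta(t^2-1)(t-s),\qquad \varphi_s''(s)=\beta(s^2-1).\label{Eq_phi}
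\end{gather}

\begin{lem}\label{L_A}
\begin{enumerate}
\item If $X=\sum_{i=1}^pt_iu_iv_i\tp$ with orthonormal systems $(u_i)$, $(v_i)$ and real $t_i$, then $\A(X)=\sum_ia(t_i)u_iv_i\tp$ and $q(X)=\frac14\sum_i(t_i^2-1)^2$.
\item The map $\A$ is surjective, and $\A(\B_1)=\A(\B_2)=\B_1$. If $\sigma=\norm{X}_2\ge2$, then $\norm{\A(X)}_2=|a(\sigma)|\in[\sigma^3/8,\sigma^3/2]$.
\item $q(X)\le4p\max\{1,\norm{\A(X)}_2\}^{4/3}$ for all $X$.
\end{enumerate}
\end{lem}
\begin{proof}
Part 1 follows from $X\tp X=\sum_it_i^2v_iv_i\tp$. The function $a$ maps $\mathbb{R}$ onto $\mathbb{R}$ and $[0,1]$ onto $[0,1]$. By \eqref{Eq_a} it maps $[0,2]$ into $[-1,1]$. On $[2,\infty)$, the function $|a(t)|=\frac12t(t^2-3)$ increases from $1$ and lies between $t^3/8$ and $t^3/2$. This gives part 2. With $m=\max\{1,\norm{\A(X)}_2\}$ we obtain $\sigma_i\le2m^{1/3}$, hence $(\sigma_i^2-1)^2\le16m^{4/3}$, which gives part 3.
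\end{proof}

The next identity splits that of \cite[Lemma 2.10]{XL} into one identity for each singular value. The test directions $u_iv_i\tp$ also appear in \cite[Proposition 2.11, Theorem 3.2]{XL}.

\begin{lem}\label{L_identity}
For every $X\in\Rnp$ and every $i$,
\[
u_i\tp\nabla h(X)\,v_i=(\sigma_i^2-1)\left(\beta\sigma_i-\tfrac32\gamma_i\right).
\]
\end{lem}
\begin{proof}
By Lemma \ref{L_A}, the derivative of $t\mapsto h(X+tu_iv_i\tp)$ at $0$ is $\gamma_ia'(\sigma_i)+\beta\sigma_i(\sigma_i^2-1)$. Now use $a'(t)=\frac32(1-t^2)$.
\end{proof}

\section{Properties of ExPen}
Table \ref{Tab} is a roadmap of the positive results of this section.

\begin{table}[htbp]
\centering
\begin{tabular}{llll}
\toprule
Objective & Region & Exact whenever & Reference\\
\midrule
arbitrary, $n>p$ & $\norm{X}_2<\sqrt3$ & $\beta>\frac94L_f$ (sharp) & Theorems \ref{T_ball}, \ref{T_sharp}\\[2pt]
arbitrary & $\norm{X}_2\le2$ & $\beta>\beta_f$ (sharp) & Theorems \ref{T_ball}, \ref{T_sharp}\\[2pt]
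convex or quadratic & $\Rnp$ & $\beta>\beta_f$ (sharp) & Theorem \ref{T_structured}\\[2pt]
definable & $\Rnp$ & $\beta$ is large enough & Theorem \ref{T_definable}\\
\bottomrule
\end{tabular}
\caption{Regions of exactness of \ref{Pen}.}\label{Tab}
\end{table}

\subsection{First-order relationship}
Since $h=f$ on $\St$, a feasible FOSP of \ref{Pen} is an FOSP of \ref{OCP}. The following theorem locates the infeasible ones.

\begin{theo}\label{T_first}
Let $\beta>0$ and let $X\in\Rnp$ be an FOSP of \ref{Pen}. If $\sigma_i\ne1$, then
\[
\tfrac23\beta\sigma_i=\gamma_i\le\norm{\nabla f(\A(X))}_2 .
\]
In particular, if $X\in\B_2$, then every singular value of $X$ equals $1$ or is at most $\frac{3M_f}{2\beta}$.
\end{theo}
\begin{proof}
Apply Lemma \ref{L_identity} and the equality $\A(\B_2)=\B_1$.
\end{proof}

For comparison, \cite[Theorem 3.1]{XL} bounds the smallest singular value of an infeasible FOSP in $\Omega$ by $\sqrt{2M_1/\beta}$ when $\beta\ge\bar\beta$.

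\subsection{Second-order relationship}
We test an SOSP along two curves. The first changes one singular value, and the second rotates one singular vector. Along both, $\A(X)$ changes by a matrix of rank at most one.

\begin{lem}\label{L_stretch}
Let $X\in\B_2$ be an SOSP of \ref{Pen}. If $\sigma_i<1$, then $\beta\le\frac94(1-\sigma_i^2)L_f$.
\end{lem}
\begin{proof}
Write $\sigma=\sigma_i$ and $X_t=X+tu_iv_i\tp$. For small $|t|$ we have $X_t\in\B_2$ and
\[
\A(X_t)-\A(X)=\big(a(\sigma+t)-a(\sigma)\big)u_iv_i\tp .
\]
Theorem \ref{T_first} gives $\gamma_i=\frac23\beta\sigma$. Hence, by \eqref{Eq_L} and \eqref{Eq_phi},
\begin{align*}
h(X_t)-h(X)&\le\varphi_\sigma(\sigma+t)-\varphi_\sigma(\sigma)+\tfrac{L_f}{2}\big(a(\sigma+t)-a(\sigma)\big)^2\\
&=\tfrac{t^2}{2}(1-\sigma^2)\left(\tfrac94(1-\sigma^2)L_f-\beta\right)+O(|t|^3).
\end{align*}
The claim follows from \eqref{Eq_test}.
\end{proof}

\begin{lem}\label{L_rotate}
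Let $n>p$, and let $X\in\B_2$ be an SOSP of \ref{Pen} or of \ref{OCP}. If $0<\sigma_i<\sqrt3$, then $\gamma_i\le L_f$.
\end{lem}
\begin{proof}
Take a unit vector $w$ orthogonal to $u_1,\dots,u_p$. Put
\[
u(t)=u_i\cos t+w\sin t,\qquad X_t=X+\sigma_i(u(t)-u_i)v_i\tp .
\]
The matrix $X_t$ has the same singular values as $X$. So $X_t\in\B_2$, $q(X_t)=q(X)$, and $X_t$ is feasible if $X$ is. With $\alpha=a(\sigma_i)\in(0,1]$ we have $\A(X_t)-\A(X)=\alpha(u(t)-u_i)v_i\tp$, and $\norm{u(t)-u_i}_2^2=2(1-\cos t)$. Adding \eqref{Eq_L} for $t$ and $-t$ gives
\[
h(X_t)+h(X_{-t})-2h(X)\le2\alpha(1-\cos t)(\alpha L_f-\gamma_i).
\]
By \eqref{Eq_test}, $\gamma_i\le\alpha L_f\le L_f$.
\end{proof}

At feasible points there is an exact criterion.

\begin{prop}\label{P_feasible}
A point $X^*\in\St$ is an SOSP of \ref{Pen} if and only if it is an SOSP of \ref{OCP} and $\beta\ge\frac32\lambda(X^*)$. If $X^*$ is a local minimizer of \ref{OCP} and $\beta>\frac32\lambda(X^*)$, then it is a local minimizer of \ref{Pen}.
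\end{prop}
\begin{proof}
Write $\lambda=\lambda(X^*)$ and let $v$ be a corresponding unit eigenvector. Suppose that $X^*$ is an SOSP of \ref{Pen}. It is an SOSP of \ref{OCP} because $h=f$ on $\St$. For $X_t=X^*+tX^*vv\tp$, Lemma \ref{L_A} and \eqref{Eq_a} give $\A(X_t)=X^*-\frac12t^2(3+t)X^*vv\tp$. Therefore
\[
h(X_t)-h(X^*)=\left(\beta-\tfrac32\lambda\right)t^2+o(t^2),
\]
and \eqref{Eq_test} yields $\beta\ge\frac32\lambda$.

For the other two statements, let $X=\sum_i\sigma_iu_iv_i\tp$ tend to $X^*$ and put $Q=\sum_iu_iv_i\tp$. Then
\begin{equation}\label{Eq_proj}
\sum_i(\sigma_i-1)^2=\norm{X-Q}\fs\le\norm{X-X^*}\fs,\qquad\norm{Q-X^*}\ff\le2\norm{X-X^*}\ff .
\end{equation}
By the mean value theorem, there is $\Xi$ on the segment from $Q$ to $\A(X)$ such that
\[
f(\A(X))-f(Q)=-\sum_i(1-a(\sigma_i))\,v_i\tp Q\tp\nabla f(\Xi)v_i\ge-(\lambda+o(1))\sum_i(1-a(\sigma_i)).
\]
The inequality holds because $a(\sigma_i)\le1$ and $Q,\Xi\to X^*$. Moreover, $1-a(\sigma_i)=(\frac32+o(1))(\sigma_i-1)^2$ and $\frac14(\sigma_i^2-1)^2=(1+o(1))(\sigma_i-1)^2$. Thus
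\[
h(X)-h(X^*)\ge f(Q)-f(X^*)+\left(\beta-\tfrac32\lambda+o(1)\right)\norm{X-Q}\fs .
\]
If $X^*$ is an SOSP of \ref{OCP} and $\beta\ge\frac32\lambda$, the right side is at least $-o(\norm{X-X^*}\fs)$ by \eqref{Eq_proj}. If $X^*$ is a local minimizer and $\beta>\frac32\lambda$, it is nonnegative near $X^*$.
\end{proof}

\begin{coro}\label{C_feasible}
Put $K_f=L_f$ if $n>p$, and $K_f=M_f$ if $n=p$.
\begin{enumerate}
\item If $\beta\ge\frac32K_f$, the feasible SOSPs of \ref{Pen} are precisely the SOSPs of \ref{OCP}.
\item If $\beta>\frac32K_f$ and \ref{Pen} is exact in $\mathcal{U}$, its local minimizers that lie in $\mathcal{U}$ are precisely those of \ref{OCP}.
\end{enumerate}
\end{coro}
\begin{proof}
Let $X$ be an SOSP of \ref{OCP}. Clearly $\lambda(X)\le M_f$. Let the $v_i$ be orthonormal eigenvectors of the symmetric part of $X\tp\nabla f(X)$, and put $u_i=Xv_i$. For this SVD the $\gamma_i$ are the eigenvalues, so Lemma \ref{L_rotate} gives $\lambda(X)\le L_f$ when $n>p$. Hence $\lambda(X)\le K_f$. Proposition \ref{P_feasible} now gives part 1 and one inclusion in part 2. For the other inclusion, a local minimizer of $h$ in $\mathcal{U}$ is an SOSP. It is therefore feasible, and so it is a local minimizer of \ref{OCP}.
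\end{proof}

Given $R\ge1$ and $M,L\ge0$, consider the condition
\begin{equation}\label{Cond}
\beta>\tfrac94L,\qquad\text{and in addition}\quad
\begin{cases}
\beta\ge\frac32M&\text{if }n=p,\\[2pt]
\beta>\frac{\sqrt3}{2}M&\text{if }n>p\text{ and }R\ge\sqrt3 .
\end{cases}
\end{equation}
There is no additional requirement if $n>p$ and $R<\sqrt3$.

\begin{theo}\label{T_ball}
Let $1\le R\le2$, and suppose that \eqref{Cond} holds with $(M,L)=(M_f,L_f)$. Then \ref{Pen} is exact in $\B_R$. Its local minimizers in $\B_R$ are precisely those of \ref{OCP}, except possibly when $n=p$ and $\beta=\frac32M_f$. In particular, both conclusions hold in $\B_2$ for all $\beta>\beta_f$.
\end{theo}
\begin{proof}
By Corollary \ref{C_feasible}, it suffices to show that every SOSP $X\in\B_R$ of \ref{Pen} is feasible. Lemma \ref{L_stretch} excludes $\sigma_i<1$. Suppose that $\sigma_i>1$. By Theorem \ref{T_first},
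\[
\tfrac23\beta<\tfrac23\beta\sigma_i=\gamma_i\le M_f .
\]
If $n=p$, this contradicts $\beta\ge\frac32M_f$. If $n>p$ and $\sigma_i<\sqrt3$, Lemma \ref{L_rotate} gives $\beta<\frac32L_f$, which contradicts $\beta>\frac94L_f$. If $n>p$ and $\sigma_i\ge\sqrt3$, then $R\ge\sqrt3$ and $\beta\le\frac{\sqrt3}{2}M_f$, which again contradicts \eqref{Cond}.
\end{proof}

\begin{rmk}
The argument also improves \cite[Theorem 3.7]{XL} in terms of its own constants: both conclusions hold in $\B_2$ for every positive $\beta\ge\bar\beta/3$. Indeed, $M_f\le M_1\le\beta/4$. By Theorem \ref{T_first}, an infeasible FOSP $X\in\B_2$ then lies in $\B_1$ and has some $\sigma_i\le\frac38$. Since $M_2\le\beta/2$,
\[
h(X+tu_iv_i\tp)-h(X)\le\tfrac{t^2}2\left(M_2+\beta(3\sigma_i^2-1)\right)+O(|t|^3)\le-\tfrac{5}{128}\beta t^2+O(|t|^3),
\]
so $X$ is not an SOSP. Proposition \ref{P_feasible} handles the feasible points, where $\lambda(X)\le\beta/4$.
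\end{rmk}

\subsection{Sharpness of the threshold}
The constant $\frac{\sqrt3}{2}$ comes from linear objectives.

\begin{lem}\label{L_linear}
Let $s\ge\sqrt3$ and $f(Y)=\ell_s(Y):=\frac23\beta s\inner{E,Y}$. Then $sE$ is an SOSP of \ref{Pen}. If $s>\sqrt3$, there is $c>0$ such that $h(X)\ge h(sE)+c\norm{X-sE}\fs$ near $sE$.
\end{lem}
\begin{proof}
Let $X=\sum_i\sigma_iu_iv_i\tp$ be near $sE$, and put $Q=\sum_iu_iv_i\tp$ and $r=\norm{X-sE}\ff$. Then $|\sigma_i-s|\le r$. Since $Q$ is a nearest point of $\St$ to $X/s$, we also have $\norm{Q-E}\ff\le2r/s$. The vectors $u_i=Qv_i$ and $Ev_i$ have unit length, so $u_i\tp Ev_i=1-\frac12\norm{(Q-E)v_i}_2^2$. Hence
\[
h(X)-h(sE)=\sum_i\big(\varphi_s(\sigma_i)-\varphi_s(s)\big)+\frac{\beta s}{3}\sum_i\big(-a(\sigma_i)\big)\norm{(Q-E)v_i}_2^2 .
\]
By \eqref{Eq_phi}, the first term is at least $c_1\sum_i(\sigma_i-s)^2=c_1\norm{X-sQ}\fs$ for some $c_1>0$. If $s=\sqrt3$, then $a(\sigma_i)=O(r)$, so the second term is $O(r^3)$ and $sE$ is an SOSP. If $s>\sqrt3$, then $a(s)<0$, so the second term is at least $c_2\norm{Q-E}\fs$ for some $c_2>0$. We conclude by $r\le\norm{X-sQ}\ff+s\norm{Q-E}\ff$.
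\end{proof}

\begin{theo}\label{T_sharp}
Fix $n\ge p\ge1$, $R\ge1$, $M>0$, $L\ge0$ and $\beta>0$. Then \ref{Pen} is exact in $\B_R$ for every $f$ with $M_f\le M$ and $L_f\le L$ if and only if $R\le2$ and \eqref{Cond} holds.
\end{theo}
\begin{proof}
Sufficiency is Theorem \ref{T_ball}. For necessity we give a $C^\infty$ counterexample for each way in which the conditions can fail.

\emph{Case 1: $\beta\le\frac94L$.} Then $L>0$. Let
\[
f(Y)=\tfrac{M^2}{L}\left(1+\tfrac{L^2}{M^2}\norm{Y}\fs\right)^{1/2}.
\]
Everywhere we have $\norm{\nabla f}\ff\le M$ and $0\preceq\nabla^2f\preceq L\cdot\mathrm{Id}$. Moreover,
\[
h(X)=h(0)+\tfrac12\left(\tfrac94L-\beta\right)\norm{X}\fs+O(\norm{X}\ff^4).
\]
So $0$ is an infeasible SOSP.

\emph{Case 2: $R\ge\sqrt3$ and $\beta\le\frac{\sqrt3}{2}M$.} The function $f=\ell_{\sqrt3}$ has $M_f=2\beta/\sqrt3\le M$ and $L_f=0$. By Lemma \ref{L_linear}, $\sqrt3E\in\B_R$ is an infeasible SOSP.

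\emph{Case 3: $n=p$ and $\beta<\frac32M$.} Let $\Delta=\mathrm{Diag}(1,\dots,1,-1)$ and $f(Y)=-M\,\tr(\Delta Y)$, so that $M_f=M$ and $L_f=0$. If $Q$ is orthogonal and near $I_n$, then $\Delta Q$ is orthogonal with determinant $-1$. It therefore has the eigenvalue $-1$, and $\tr(\Delta Q)\le n-2=\tr(\Delta)$. Thus $I_n$ is a local minimizer of \ref{OCP}. Since $\lambda(I_n)=M$, it is not an SOSP of \ref{Pen}, by Proposition \ref{P_feasible}.

\emph{Case 4: $R>2$.} Choose $s\in(2,R)$ and a smooth function $\chi\ge0$ with $\chi(a(s)E)=1$ and with compact support in $\{1<\norm{Y}_2<|a(R)|\}$. Let $f=-K\chi$ with $K>\beta q(sE)$. Then $M_f=L_f=0$, $h$ is coercive, and $h(sE)<0$. At a global minimizer $X$ of $h$ we have $\chi(\A(X))>0$. Lemma \ref{L_A} gives $2<\norm{X}_2<R$.
\end{proof}

\begin{rmk}\label{R_sharp}
The threshold \eqref{Eq_betaf} is sharp for local minimizers in $\B_2$ as well. If $\beta<\frac94L$, the point $0$ in Case 1 is a strict local minimizer. If $\beta<\frac{\sqrt3}2M$, use $\ell_s$ with $s$ slightly larger than $\sqrt3$. Case 3 already concerns a local minimizer.

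The examples in Cases 1--3 are convex, so the threshold is sharp among convex objectives. It is also sharp among polynomials of degree at most two. For these $L_f\le M_f$, because $\inner{D,\nabla^2f[D]}=\frac12\inner{\nabla f(D)-\nabla f(-D),D}\le M_f$ for every $D$ of rank one and unit norm. When $L\le M$, the function $\frac L2\norm{Y}\fs$ can be used in Case 1.
\end{rmk}

\subsection{Exactness in the whole space}
By Theorem \ref{T_ball}, it remains to exclude SOSPs outside $\B_2$. We first treat four classes for which this can be done with an explicit $\beta$.

\begin{theo}\label{T_structured}
Let $\beta>\beta_f$, and suppose that one of the following holds.
\begin{itemize}
\item[(a)] $f$ is convex.
\item[(b)] $f$ is a polynomial of degree at most two.
\item[(c)] $\norm{\nabla f(Y)}_2\le\frac43\beta$ for all $Y\notin\B_1$.
\item[(d)] $\norm{\nabla f(Y)}_2\le\frac56\beta\norm{Y}_2^{1/3}$ for all $Y\notin\B_1$.
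\end{itemize}
Then \ref{Pen} and \ref{OCP} have the same SOSPs and the same local minimizers in $\Rnp$.
\end{theo}
\begin{proof}
Suppose that $X$ is an SOSP of \ref{Pen} with $\sigma=\norm{X}_2>2$. Put $Y=\A(X)\notin\B_1$ and $\mu=\frac23\beta$. Theorem \ref{T_first} gives $\mu\sigma\le\norm{\nabla f(Y)}_2$, which contradicts (c). Under (d), Lemma \ref{L_A} gives $\frac23\le\frac56\,2^{-1/3}$, which is false because $(5/4)^3<2$.

For (a) and (b), let $I=\{i:\sigma_i>2\}$ and put
\[
z_i=a(2)-a(\sigma_i)>0\quad(i\in I),\qquad W=\sum_{i\in I}z_iu_iv_i\tp .
\]
Then $Y+W=\sum_{i=1}^pa(\min\{\sigma_i,2\})u_iv_i\tp\in\B_1$. We have $\gamma_i=\mu\sigma_i$ for $i\in I$, and $M_f\le2\mu$ because $\beta>\beta_f$. Therefore
\begin{equation}\label{Eq_secant}
\inner{\nabla f(Y+W)-\nabla f(Y),W}\le\sum_{i\in I}z_i(M_f-\mu\sigma_i)\le-\mu\sum_{i\in I}z_i(\sigma_i-2)<0 .
\end{equation}
Under (a), this contradicts the monotonicity of $\nabla f$.

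Under (b), the left side of \eqref{Eq_secant} equals $\inner{W,\nabla^2f[W]}$. Put $d_i=z_i/a'(\sigma_i)$ and $D=\sum_{i\in I}d_iu_iv_i\tp$. At $t=0$, the curve $\A(X+tD)$ has velocity $W$ and acceleration $\sum_{i\in I}a''(\sigma_i)d_i^2u_iv_i\tp$. By \eqref{Eq_phi}, $\varphi_{\sigma_i}''(\sigma_i)=\mu|a'(\sigma_i)|$ for $i\in I$. Hence
\[
\inner{D,\nabla^2h(X)[D]}=\inner{W,\nabla^2f[W]}+\sum_{i\in I}\varphi_{\sigma_i}''(\sigma_i)d_i^2
\le\mu\sum_{i\in I}z_i\left(\frac{z_i}{|a'(\sigma_i)|}-(\sigma_i-2)\right).
\]
Since $|a'|$ is strictly increasing on $[2,\infty)$, we have $z_i=\int_2^{\sigma_i}|a'(t)|\,dt<|a'(\sigma_i)|(\sigma_i-2)$. The last sum is thus negative, and $X$ is not an SOSP.

In all four cases every SOSP lies in $\B_2$, and Theorem \ref{T_ball} applies.
\end{proof}

For a general objective we vary $\beta$ instead. It is classical that the penalty term does not increase along global minimizers as the penalty parameter grows \cite{FM}. The next proof establishes this monotonicity along smooth branches of SOSPs, and uses definability to produce such a branch. Selecting a definable curve that tends to infinity is a standard device of o-minimal geometry.

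\begin{lem}\label{L_escape}
Let $g,q:\Rnp\to\mathbb{R}$ be any $C^1$ functions definable in the same o-minimal structure. There is $T>0$ such that $q(X)<T$ whenever $\beta\ge T$ and $X$ is an SOSP of $g+\beta q$ on $\Rnp$.
\end{lem}
\begin{proof}
Otherwise, for every $t>0$ the set
\[
S_t=\{(\beta,X):\ \beta\ge t,\ \ q(X)\ge t,\ \ X\text{ is an SOSP of }g+\beta q\}
\]
is nonempty. Definition \ref{D_SOSP} is a first-order formula, so the family $(S_t)$ is definable by (O1). By (O2) it has a definable selection $(\beta(t),X(t))$. Put $\rho(t)=q(X(t))$. Both $\beta(t)$ and $\rho(t)$ tend to $+\infty$. By (O3), there is $t_1$ such that the selection is $C^1$ on $(t_1,\infty)$, with $\beta'>0$ and $\rho'>0$ there.

Fix $t_0>t_1$ and let $\psi(t)=g(X(t))+\beta(t_0)q(X(t))$. Since $X(t)$ is an FOSP of $g+\beta(t)q$, we have $\nabla g(X(t))=-\beta(t)\nabla q(X(t))$. Consequently
\[
\psi'(t)=\big(\beta(t_0)-\beta(t)\big)\rho'(t)=-\beta'(t_0)\rho'(t_0)(t-t_0)+o(|t-t_0|).
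\]
Integration gives
\[
\psi(t)-\psi(t_0)=-\tfrac12\beta'(t_0)\rho'(t_0)(t-t_0)^2+o\big((t-t_0)^2\big).
\]
As $\norm{X(t)-X(t_0)}\ff=O(|t-t_0|)$, this contradicts \eqref{Eq_test} for the SOSP $X(t_0)$ of $g+\beta(t_0)q$.
\end{proof}

\begin{theo}\label{T_definable}
Suppose that Assumption \ref{A_def} holds. There is $\beta_0<\infty$ such that, for every $\beta>\beta_0$, \ref{Pen} and \ref{OCP} have the same SOSPs and the same local minimizers in $\Rnp$.
\end{theo}
\begin{proof}
Apply Lemma \ref{L_escape} to $g=f\circ\A$ and the penalty term $q$. The set $\{q\le T\}$ is compact. Let $M'$ be the maximum of $\norm{\nabla f(\A(X))}_2$ on it, and put $\beta_0=\max\{T,\frac34M',\beta_f\}$. If $\beta>\beta_0$, every SOSP $X$ of \ref{Pen} satisfies $q(X)<T$. By Theorem \ref{T_first}, each of its singular values equals $1$ or is at most $\frac{3M'}{2\beta}\le2$. So $X\in\B_2$, and Theorem \ref{T_ball} applies.
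\end{proof}

\begin{rmk}
Second-order stationarity is essential in Lemma \ref{L_escape}. Let $n=p=1$ and $f(y)=-y^2/2$. Then $x=(3+\frac43\beta)^{1/2}$ is an FOSP of \ref{Pen} that tends to infinity with $\beta$. Here $h$ is unbounded below for every $\beta$, so Theorems \ref{T_structured} and \ref{T_definable} have no counterpart for global minimizers in this generality.
\end{rmk}

\subsection{Limits of exactness in the whole space}
The first result shows that Assumption \ref{A_def} cannot be removed from Theorem \ref{T_definable}. It also shows that the exponent $\frac13$ in Theorem \ref{T_structured}(d) is optimal.

\begin{prop}\label{P_analytic}
Let $\theta\in(\frac13,1]$. There is a real analytic $f$ with bounded Hessian and with $\norm{\nabla f(Y)}_2=O(1+\norm{Y}_2^\theta)$ such that, for every $\beta>0$, \ref{Pen} has infinitely many infeasible local minimizers.
\end{prop}
\begin{proof}
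Let $w(Y)=1+\norm{Y}\fs$ and $f=w^{(1+\theta)/2}\sin(\log w)$. Differentiation gives $\nabla f=O(w^{\theta/2})$ and $\nabla^2f=O(w^{(\theta-1)/2})$. By Lemma \ref{L_A}, the disjoint sets
\[
\mathcal{K}_k=\{X:\ (2k-1)\pi\le\log w(\A(X))\le2k\pi\},\qquad k\ge1,
\]
are compact, and $\mathcal{K}_k$ contains a point $X_k$ with $w(\A(X_k))=w_k:=e^{(2k-1/2)\pi}$. By part 3 of that lemma,
\[
h(X_k)\le-w_k^{(1+\theta)/2}+4p\beta w_k^{2/3},
\]
which is negative for large $k$. Where either inequality defining $\mathcal{K}_k$ is an equality, we have $h=\beta q\ge0$. So for large $k$, a minimizer of $h$ over $\mathcal{K}_k$ is an interior point, and hence a local minimizer of $h$. Finally, $\mathcal{K}_k\cap\St=\emptyset$ for large $k$.
\end{proof}

For a polynomial $f$, let $\beta_\infty(f)$ be the infimum of all $b>0$ such that \ref{Pen} is exact in $\Rnp$ for every $\beta>b$. It is finite by Theorem \ref{T_definable}, and it is at most $\beta_f$ if $\deg f\le2$. Higher degrees behave differently.

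\begin{prop}\label{P_poly}
Let $N=np$.
\begin{enumerate}
\item For every $\beta>0$, there are cubic polynomials with arbitrarily small coefficients for which \ref{Pen} has an infeasible strict local minimizer.
\item Let $d\ge3$ and $\tau\ge1$. If $f$ has degree at most $d$ and integer coefficients of absolute value at most $2^\tau$, then $\beta_\infty(f)\le2^{\tau(Nd)^{O(N)}}$.
\item If $N\ge2$, there is a polynomial $f$ of degree six, with integer coefficients in $[-4,4]$, such that $\beta_\infty(f)\ge2^{2^N/3}/(11p)$.
\end{enumerate}
\end{prop}
\begin{proof}
1. Let $s>\sqrt3$, $y_0=a(s)$ and $y=\inner{E,Y}/p$. Put
\[
f(Y)=\tfrac23\beta sp\left(\frac{y^2}{y_0}-\frac{y^3}{3y_0^2}\right)
=\ell_s(Y)-\tfrac23\beta sp\left(\frac{y_0}{3}+\frac{(y-y_0)^3}{3y_0^2}\right).
\]
Since $y=y_0$ at $Y=\A(sE)$, the penalty functions of $f$ and $\ell_s$ differ by a constant plus $O(\norm{X-sE}\ff^3)$. By Lemma \ref{L_linear}, $sE$ is a strict local minimizer. The coefficients of $f$ are $O(s^{-2})$ as $s\to\infty$.

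2. Let $Z$ be the set of $\beta>0$ for which \ref{Pen} has an infeasible SOSP. Then $\beta\in Z$ if and only if $\beta>0$ and there is $X$ with
\[
q(X)>0,\qquad\nabla h(X)=0,\qquad e_k(\nabla^2h(X))\ge0\quad(1\le k\le N),
\]
where $e_k$ is the sum of the principal minors of order $k$. After clearing powers of $2$, these conditions involve integer polynomials in $(\beta,X)$ of degree $d'=O(Nd)$ and bit size $\tau'=\tau(Nd)^{O(1)}$. By \cite[Theorem 14.16]{BPR}, eliminating one block of $N$ variables from such a formula with one free variable gives an equivalent quantifier-free formula, whose polynomials have integer coefficients of bit size $\tau'(d')^{O(N)}$.

The set $Z$ is bounded by Theorem \ref{T_definable}. If it is nonempty, $\sup Z$ is therefore a root of a nonzero polynomial in that formula. Cauchy's root bound gives $\sup Z\le2^{\tau(Nd)^{O(N)}}$. Moreover, $f$ has at most $2^{N+d}$ monomials, so $M_f,L_f\le Nd^2\,2^{\tau+N+d}$. By Corollary \ref{C_feasible}, \ref{Pen} is exact in $\Rnp$ whenever $\beta>\beta_f$ and $\beta\notin Z$. The bound follows.

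3. Denote the entries of $Y$ by $y_1,\dots,y_N$, and use repeated squaring:
\[
f(Y)=y_N^2\Big((y_1-2)^2+\sum_{i=1}^{N-1}(y_{i+1}-y_i^2)^2-1\Big).
\]
On $\St$ we have $|y_1|\le1$, so $f\ge0$ there. The set $\{f<0\}$ is bounded, so $f$ is bounded below and $h$ is coercive. Let $Y^0$ have the entries $y_i=2^{2^{i-1}}$, and put $H=2^{2^{N-1}}$. Then $f(Y^0)=-H^2$ and $\norm{Y^0}_2\le2H$. By Lemma \ref{L_A}, there is $X^0$ with $\A(X^0)=Y^0$ and
\[
h(X^0)\le-H^2+4p\beta(2H)^{4/3}.
\]
This is negative for $\beta\le H^{2/3}/(11p)$. For all such $\beta$, the global minimizers of $h$ are infeasible.
\end{proof}

\section{Application}
\subsection{Two test problems}
Theorem \ref{T_structured} covers both problems used in the experiments of \cite{XL}.

The Brockett function $f(X)=\frac12\tr(X\tp BXC)$, with $B$ and $C$ symmetric, is quadratic and has $L_f\le M_f\le\norm{B}_2\norm{C}_2$. So \ref{Pen} is exact in $\Rnp$ for every $\beta>\frac94\norm{B}_2\norm{C}_2$.

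The nonlinear eigenvalue problem has the objective
\[
f(X)=\tfrac12\tr(X\tp PX)+\tfrac\alpha4\rho_X\tp P^{-1}\rho_X,\qquad\rho_X=\mathrm{diag}(XX\tp),
\]
where $P$ is tridiagonal with entries $-1,2,-1$, and we take $\alpha\ge0$. The matrix $P^{-1}$ is positive definite and has nonnegative entries. Hence $\rho\mapsto\rho\tp P^{-1}\rho$ is convex and nondecreasing in each coordinate on the nonnegative orthant. The entries of $\rho_X$ are convex and nonnegative, so $f$ is convex. Thus \ref{Pen} is exact in $\Rnp$ for every $\beta>\beta_f$.

\subsection{Theoretical analysis for gradient descent}
The convergence result for the conjugate gradient method in \cite[Theorem 4.2]{XL} starts from $\norm{X_0\tp X_0-I_p}\ff\le\frac1{24}$ and yields first-order stationary accumulation points. For gradient descent, our threshold gives second-order stationarity from almost every point of $\B_2$.

\begin{theo}
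Let $f$ be $C^2$, suppose that Assumption \ref{A_def} holds, and let $\beta>\beta_f$. There is $\bar\eta>0$ such that, for every $\eta\in(0,\bar\eta)$ and almost every $X_0\in\B_2$, the iterates $X_{k+1}=X_k-\eta\nabla h(X_k)$ converge to an SOSP of \ref{OCP}.
\end{theo}
\begin{proof}
We first show that $\B_2$ is invariant. Let $\norm{X}_2=2$. The one-sided derivative of $\norm{\cdot}_2$ at $X$ in a direction $D$ is the maximum of $u\tp Dv$ over unit vectors with $u\tp Xv=2$. Each such pair belongs to an SVD of $X$, so Lemma \ref{L_identity} gives
\[
u\tp\nabla h(X)v\ge3\left(2\beta-\tfrac32M_f\right)>0 .
\]
Hence for every $X\in\B_2$ there is $\eta_X>0$ with $X-\eta_X\nabla h(X)\in\mathrm{int}\,\B_2$. By continuity, the same step size works for all nearby points of $\B_2$. By convexity, so does every smaller positive step size. Compactness gives $\eta_0>0$ such that $X\mapsto X-\eta\nabla h(X)$ maps $\B_2$ into its interior for all $\eta\in(0,\eta_0]$.

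Let $K>0$ bound the operator norm of $\nabla^2h$ on $\B_2$, and put $\bar\eta=\min\{\eta_0,1/K\}$. For $\eta<\bar\eta$ the iterates stay in $\B_2$ and satisfy
\[
h(X_{k+1})\le h(X_k)-\tfrac1{2\eta}\norm{X_{k+1}-X_k}\fs,\qquad\norm{\nabla h(X_{k+1})}\ff\le\tfrac2\eta\norm{X_{k+1}-X_k}\ff .
\]
A definable $C^1$ function has the Kurdyka--{\L}ojasiewicz property \cite{Kurdyka}. For such a function, a bounded sequence satisfying these two inequalities converges to an FOSP \cite[Theorem 2.9]{ABS}.

Finally we use \cite[Theorem 3]{PP}. It concerns a $C^2$ function whose Hessian is bounded by $K$ on an open convex set that is invariant under gradient descent with step size $\eta<1/K$. It states that the initial points in this set from which the iterates converge to an FOSP with a negative Hessian eigenvalue form a null set. We apply it to $\mathrm{int}\,\B_2$, noting that the boundary of $\B_2$ is a null set and contains no FOSP. For almost every $X_0$, the limit is thus an SOSP of \ref{Pen} in $\B_2$. By Theorem \ref{T_ball} it is an SOSP of \ref{OCP}.
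\end{proof}

\section{Conclusion}
We have found the exact range of penalty parameters, in terms of $M_f$ and $L_f$, for which \ref{Pen} is guaranteed to be exact in a spectral ball. The threshold does not grow with the dimension, and the largest admissible radius is $2$. For convex and for quadratic objectives, the same threshold gives exactness in the whole space. For every definable objective some finite threshold does so, while for general analytic objectives none need exist. For polynomials of higher degree the threshold for the whole space can be very large. Gradient descent with small steps does not need it, because it never leaves $\B_2$ once $\beta>\beta_f$.

\end{document}
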